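\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
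\newcommand{\iC}{\widehat{\C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\vect}{\mathbf{vec}}
\newcommand{\Mod}{\mathrm{fg}\text{-}\iC_A}
\newcommand{\Loc}{\mathrm{fg}\text{-}\iC_A^{\mathrm{loc}}}

\begin{document}

\title{Ribbon categories from simple current algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=\bigoplus_{g\in\Gamma}E_g$ be a commutative simple current algebra in the ind-completion of a braided tensor category in characteristic zero. Shimizu and Yadav proved that the finitely generated local $A$-modules form a braided tensor category, and gave criteria for it to be ribbon, finite and non-degenerate. We give a short proof of their theorem that needs no classification of simple modules. The main step is that the free module on a simple object is semisimple, by Maschke's theorem. We also reprove their general criteria for Artinian and ind-exact algebras.
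\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a braided tensor category and let $\Gamma$ be a group of isomorphism classes of invertible objects, or simple currents, with representatives $E_g$. If every $E_g$ has trivial self-braiding, then $A=\bigoplus_{g\in\Gamma}E_g$ is a commutative algebra in the ind-completion $\iC$. For infinite $\Gamma$ this algebra has no dual, so the usual rigidity arguments for modules over a separable algebra do not apply to it. Shimizu and Yadav \cite{SY26} showed that its finitely generated modules form a tensor category nonetheless. The purpose of this note is to derive their results from an elementary study of the free modules $X\otimes A$.

\subsection{Main results}
The base field $\kk$ is algebraically closed. We write $\Mod$ for the category of finitely generated right $A$-modules and $\Loc$ for its full subcategory of local modules. The remaining terms are defined in Sections~\ref{sec:background} and~\ref{sec:framework}. The three theorems below are Theorems A, B and C of \cite{SY26}. The first two concern general algebras.

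\begin{maintheorem}\label{thm:A}
Let $\C$ be a braided tensor category and $A$ a haploid, Artinian, commutative algebra in $\iC$.
\begin{enumerate}
\item The categories $\Mod$ and $\Loc$ are abelian, and their objects have finite length.
\item If $A$ is ind-exact, both are tensor categories, and $\Loc$ is braided.
\item If $A$ is ind-exact, $\C$ is ribbon, $\theta_A=\id_A$ and $\Hom_{\iC}(A,\unit)\neq0$, then $\Loc$ is ribbon.
\end{enumerate}
\end{maintheorem}

In \cite{SY26}, part (c) assumes that $A$ is a Frobenius algebra. This means that, for some $\lambda:A\to\unit$, the pairing $A\otimes A\to A\xrightarrow{\lambda}\unit$ identifies $A$ with the internal Hom $[A,\unit]$. Such a $\lambda$ is non-zero, so Theorem~\ref{thm:A}(c) covers that case.

\begin{maintheorem}\label{thm:B}
An Artinian central commutative algebra in the ind-completion of a tensor category is ind-exact exactly when all of its simple modules are rigid.
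\end{maintheorem}

The third theorem is the main one. Let $\C_\Gamma\subset\C$ be the full subcategory of objects that centralize every $E_g$.

\begin{maintheorem}\label{thm:C}
Let $\C$ be a braided tensor category over a field $\kk$ of characteristic zero, and assume that $c_{E_g,E_g}=\id$ for all $g\in\Gamma$. Up to isomorphism, there is exactly one commutative simple current algebra $A$ over $\Gamma$, and the following hold.
\begin{enumerate}
\item Both $\Mod$ and $\Loc$ are tensor categories, and the latter is braided.
\item $\Loc$ is ribbon whenever $\C$ is ribbon with $\theta_{E_g}=\id$ for all $g\in\Gamma$.
\end{enumerate}
If $\C$ is Frobenius, that is, has enough projectives, then in addition:
\begin{enumerate}
\setcounter{enumi}{2}
\item Both categories are Frobenius.
\item Finiteness of $\Mod$ is equivalent to that of the orbit set $\Irr(\C)/\Gamma$, and finiteness of $\Loc$ to that of $\Irr(\C_\Gamma)/\Gamma$.
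\item $\Loc$ is non-degenerate, provided that the $E_g$ are the only simple objects of $\C_\Gamma$ centralizing all simple objects of $\C_\Gamma$.
\end{enumerate}
\end{maintheorem}

Our proof replaces each of the four main steps in \cite{SY26} by a shorter one.

\begin{itemize}
\item \emph{Simple modules.} In \cite{SY26} these are constructed and classified in terms of projective representations of stabilizers. We only show that, for simple $X$, every submodule of $X\otimes A$ is the image of an idempotent (Proposition~\ref{prop:free}). This gives the Artinian property, the flatness of simple modules and their finiteness over each orbit.
\item \emph{Rigidity.} In \cite{SY26} the dual of an extension is built from Yoneda $\Ext$ groups, by a non-braided version of a lemma of Etingof and Penneys \cite{EP}. We pass flatness through extensions instead, which takes one long exact sequence, and then obtain duals as kernels (Theorem~\ref{thm:exact}).
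\item \emph{The twist.} The argument in \cite{SY26} uses internal Homs in $\iC$, and a comparison of infinite sums with infinite products to show that $A$ is Frobenius. We observe that the defect in the ribbon identity is a module map to the simple module $A$, and that every morphism $A\to\unit$ kills it (Theorem~\ref{thm:ribbon}).
\item \emph{Non-degeneracy.} In \cite{SY26} the double braiding of two simple modules is computed along double cosets. We test transparency against free modules, where there is nothing to decompose (Theorem~\ref{thm:nondeg}).
\end{itemize}

No result of \cite{SY26} or \cite{EP} is used. Besides the formal properties of modules recalled in Section~\ref{sec:background}, we quote three classical theorems: Maschke's theorem, the Eilenberg--Mac Lane description of abelian $3$-cocycles, and the vanishing of $\Ext^1(\unit,\unit)$ for finite tensor categories in characteristic zero.

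\subsection{Motivation and earlier work}
Simple current extensions go back to Schellekens and Yankielowicz \cite{ScY} in conformal field theory. Their categorical treatment rests on the local modules of Pareigis \cite{Par}; see Kirillov--Ostrik \cite{KO} and Fuchs--Runkel--Schweigert \cite{FRS} for the semisimple theory, and Huang--Kirillov--Lepowsky \cite{HKL} for the link with vertex operator algebras. Infinite groups of simple currents occur for logarithmic vertex operator algebras and for unrolled quantum groups \cite{AR,CR}. Applications of Theorem~\ref{thm:C} to unrolled quantum groups and supergroups are given in \cite{SY26}.

Most of our tools are known, and our contribution is to show that they suffice. Exact ind-algebras were studied by Coulembier, Etingof and Ostrik \cite[\S6]{CEO}. Coulembier and Sherman \cite[\S3]{CS} relate the vanishing of $\Tor$ to rigidity, and note for symmetric $\C$ that rigidity can be tested on simple modules. Our proof of Theorem~\ref{thm:B} is in the same spirit, and we claim no novelty for its method. Lemma~\ref{lem:coker} is standard; see Barbieri-Viale and Kahn \cite[Proposition~3.1]{BK} for the symmetric case. The twisted group algebra in Proposition~\ref{prop:free} is that of Clifford theory \cite{Dade}, and it appears for semisimple braided categories in \cite{Mug,FRS}. The twist on local modules comes from \cite{KO}. For finite $\C$, the condition $\Hom(A,\unit)\ne0$ occurs in \cite{CMSY} as a criterion for exactness. Finally, Theorem~\ref{thm:C}(e) is close to Negron's non-degeneracy criterion for de-equivariantizations \cite[Theorem~7.1]{Neg}.

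\subsection{Organization}
Section~\ref{sec:background} fixes terminology and constructs the algebra $A$. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:framework}, and Theorem~\ref{thm:C} in Section~\ref{sec:simple-current}.

\section{Background}\label{sec:background}

\subsection{Tensor categories}
We use the conventions of \cite{EGNO} and suppress associators. Thus a \emph{tensor category} is $\kk$-linear, abelian and rigid monoidal, with simple unit $\unit$, objects of finite length and finite-dimensional Hom spaces. Left and right duals are written $X^*$ and ${}^*\!X$. The dual of $f:X\to Y$ is determined by either of the identities
\begin{equation}\label{eq:dual}
\ev_X(f^*\otimes\id)=\ev_Y(\id\otimes f),\qquad
(\id\otimes f^*)\coev_Y=(f\otimes\id)\coev_X .
\end{equation}
We write $\Irr(\C)$ for the set of isomorphism classes of simple objects. A tensor category is \emph{Frobenius} if it has enough projectives, and \emph{finite} if it is Frobenius and $\Irr(\C)$ is finite.

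\begin{theorem}[{\cite[Theorem~4.4.1]{EGNO}}]\label{thm:ext}
In a finite tensor category over a field $\kk$ of characteristic zero, $\Ext^1(\unit,\unit)=0$.
\end{theorem}

\begin{lemma}\label{lem:proj}
Let $\A$ be an abelian category with enough projectives whose objects have finite length. Then every full subcategory $\B$ closed under subquotients and finite direct sums has enough projectives.
\end{lemma}

\begin{proof}
For $P\in\A$ projective, choose $N\subset P$ minimal with $P/N\in\B$. If $f:P\to B$ with $B\in\B$, then $P/(N\cap\Ker f)$ embeds in $P/N\oplus B$, so $N\subset\Ker f$ by minimality. Hence $\Hom(P/N,-)=\Hom(P,-)$ on $\B$. So $P/N$ is projective in $\B$ and surjects onto every quotient of $P$ lying in $\B$.
\end{proof}

\subsection{Braided tensor categories}
For a braiding $c$, we denote the double braiding by $d_{X,Y}=c_{Y,X}c_{X,Y}$, and say that $X$ \emph{centralizes} $Y$ if $d_{X,Y}=\id$. The objects that centralize a given family are closed under subquotients, direct sums, tensor products and duals. Those that centralize everything form the \emph{M\"uger center} $\C'$, and $\C$ is \emph{non-degenerate} if $\C'\simeq\vect$. A \emph{ribbon structure} is a natural automorphism $\theta$ of the identity functor such that
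\begin{equation}\label{eq:ribbon}
\theta_{X\otimes Y}=d_{X,Y}(\theta_X\otimes\theta_Y),\qquad \theta_{X^*}=(\theta_X)^*.
\end{equation}

\subsection{Modules in the ind-completion}\label{subsec:modules}
The ind-completion $\iC$ of a tensor category $\C$ is a Grothendieck category in which $\C$ is closed under subquotients. Each object of $\iC$ is the directed union of its subobjects lying in $\C$. The tensor product extends to $\iC$, where it is exact and preserves colimits in each variable. A braiding extends as well, and so does a ribbon structure, with the first identity in \eqref{eq:ribbon} still valid.

Let $A$ be an algebra in $\iC$ with multiplication $\mu$. It is \emph{haploid} if $\Hom_{\iC}(\unit,A)\cong\kk$. The right modules $(M,\rho)$ form an abelian category $\iC_A$, with kernels and cokernels computed in $\iC$. The free module functor $F(X)=X\otimes A$ is exact, and
\[
\Hom_A(F(X),M)\cong\Hom_{\iC}(X,M).
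\]
A right module is \emph{finitely generated} if it is a quotient of $F(X)$ with $X\in\C$. For left modules one uses $A\otimes X$ instead.

\subsubsection{Central algebras}
Suppose that $A$ is \emph{central commutative}: it comes with a half-braiding $\sigma_X:A\otimes X\to X\otimes A$ that makes it a commutative algebra in the Drinfeld center of $\iC$. The left action $\rho\sigma_M$ then turns each right module into a bimodule. This identifies $\iC_A$ with a full monoidal subcategory of the category of bimodules under $\otimes_A$, closed under isomorphism; see \cite{Sch}. It also identifies right modules with left modules. Under this identification $\sigma_X:A\otimes X\to F(X)$ is an isomorphism, so the two notions of finite generation agree. We have
\begin{equation}\label{eq:free-tensor}
F(X)\otimes_AN\cong X\otimes N,\qquad M\otimes_AF(Y)\cong M\otimes Y,
\end{equation}
and $F$ is a monoidal functor. Hence $F(X)$ is rigid for $X\in\C$. Since $\otimes_A$ is right exact, $\Mod$ is a monoidal subcategory of $\iC_A$.

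\subsubsection{Local modules}
A commutative algebra $A$ in a braided $\iC$ is central commutative with $\sigma_X=c_{A,X}$. A module $(M,\rho)$ is \emph{local} if $\rho\,d_{M,A}=\rho$. By naturality of $d$, local modules are closed under subquotients and direct sums. They form a monoidal subcategory of $\iC_A$, and $c$ descends along the quotient maps $\pi:M\otimes N\to M\otimes_AN$ to a braiding on it \cite{Par}.

\subsection{Simple current algebras}
Let $\Gamma$ be a subgroup of the group of isomorphism classes of invertible objects of $\C$. Choose representatives $E_g$ with $E_1=\unit$. They are simple and pairwise non-isomorphic, and $\Gamma$ acts on $\Irr(\C)$ by $X\mapsto X\otimes E_g$.

\begin{definition}
A \emph{simple current algebra} over $\Gamma$ is an algebra structure on $\bigoplus_{g\in\Gamma}E_g$ with unit the inclusion of $E_1$, whose multiplication consists of isomorphisms $E_g\otimes E_h\to E_{gh}$.
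\end{definition}

The next lemma is well known, and we recall the usual argument.

\begin{lemma}\label{lem:algebra}
If $\C$ is braided and $c_{E_g,E_g}=\id$ for all $g\in\Gamma$, then a commutative simple current algebra over $\Gamma$ exists and is unique up to isomorphism.
\end{lemma}

\begin{proof}
The group $\Gamma$ is abelian. Choose unital isomorphisms $E_g\otimes E_h\to E_{gh}$. The scalars measuring their failure to be associative and commutative form an abelian $3$-cocycle $(\omega,\beta)$ on $\Gamma$ with values in $\kk^\times$, and rescaling the isomorphisms changes it by an arbitrary coboundary. The theorem of Eilenberg and Mac Lane (\cite{EM}; see \cite[\S3]{JS}) says that the class of an abelian $3$-cocycle is determined by the quadratic form $g\mapsto\beta(g,g)$. This form is trivial here, so a rescaling gives an associative and commutative multiplication.

Two such multiplications differ by a symmetric $2$-cocycle. It defines an abelian extension of $\Gamma$ by $\kk^\times$, which splits because $\kk^\times$ is divisible. So the cocycle is a coboundary, and rescaling the summands $E_g$ gives an isomorphism of algebras.
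\end{proof}

\section{Tensor categories from ind-exact algebras}\label{sec:framework}

In this section $\C$ is a tensor category, $A$ is an algebra in $\iC$, and the characteristic of $\kk$ is arbitrary.

\subsection{Artinian algebras}

\begin{definition}
The algebra $A$ is \emph{Artinian} if all finitely generated right modules have finite length.
\end{definition}

\begin{lemma}\label{lem:artinian}
If $A$ is Artinian, then $\Mod$ is the category of modules of finite length. In particular it is abelian, and each of its objects is the cokernel of a map $F(X)\to F(Y)$ with $X,Y\in\C$. It has enough projectives if $\C$ does.
\end{lemma}

\begin{proof}
A module $M$ is the directed union of the images of the maps $F(X)\to M$, where $X\subset M$ lies in $\C$. If $M$ has finite length, one of these images is $M$. This proves the first claim. Applying it to the kernel of an epimorphism $F(Y)\to M$ gives the second.

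A projective $P\in\C$ remains projective in $\iC$. Indeed, given an epimorphism $U\to V$ in $\iC$, the image of any map $P\to V$ is contained in the image of a subobject of $U$ that lies in $\C$. By adjunction $F(P)$ is projective, and every object of $\Mod$ is a quotient of such a module.
\end{proof}

\subsection{Ind-exact algebras}

\begin{definition}
The algebra $A$ is \emph{ind-exact} if $M\otimes_AN\in\iC$ is exact in each variable, as $M$ and $N$ range over finitely generated right and left modules, respectively.
\end{definition}

For a central commutative algebra, this says that the tensor product of $\Mod$ is biexact.

\begin{lemma}\label{lem:coker}
In an abelian monoidal category with biexact tensor product, the cokernel of a morphism between rigid objects is rigid.
\end{lemma}

\begin{proof}
Let $f:P\to Q$ be such a morphism, with cokernel $p:Q\to M$, and let $i:K\to Q^*$ be the kernel of $f^*$. By \eqref{eq:dual}, we have $\ev_Q(i\otimes f)=0$ and $(p\otimes f^*)\coev_Q=0$. Exactness of $K\otimes-$ and $M\otimes-$ therefore yields $\varepsilon:K\otimes M\to\unit$ and $\eta:\unit\to M\otimes K$ with
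\[
\varepsilon(\id_K\otimes p)=\ev_Q(i\otimes\id_Q),\qquad
(\id_M\otimes i)\eta=(p\otimes\id_{Q^*})\coev_Q .
\]
These identities give
\begin{align*}
(\id_M\otimes\varepsilon)(\eta\otimes\id_M)\,p&=p\,(\id\otimes\ev_Q)(\coev_Q\otimes\id)=p,\\
i\,(\varepsilon\otimes\id_K)(\id_K\otimes\eta)&=(\ev_Q\otimes\id)(\id\otimes\coev_Q)\,i=i.
\end{align*}
Cancelling $p$ and $i$ shows that $K$ is a left dual of $M$. Reversing the tensor product gives a right dual.
\end{proof}

The following result contains Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:exact}
For an Artinian central commutative algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is ind-exact;
\item $\Mod$ is rigid;
\item every simple module is rigid in $\iC_A$;
\item for every simple module $L$, the functor $L\otimes_A-$ is exact on $\Mod$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:artinian} and~\ref{lem:coker} give (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Tensoring with a rigid object has adjoints on both sides, so (c)$\Rightarrow$(d).

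Assume (d). Let $\Tor_n(M,N)\in\iC$ be the homology of the bar complex
\[
\cdots\to M\otimes A\otimes A\otimes N\to M\otimes A\otimes N\to M\otimes N,
\]
whose differentials are the alternating sums of the multiplications of adjacent factors. Then $\Tor_0(M,N)=M\otimes_AN$. Since $\otimes$ is biexact on $\iC$, a short exact sequence in either variable gives a long exact sequence. Moreover $\Tor_1(M,A\otimes Y)=0$, as inserting the unit of $A$ just before $Y$ provides a contracting homotopy.

Let $N\in\Mod$, and choose an exact sequence $0\to K\to F(Y)\to N\to0$ in $\Mod$. Recall that $F(Y)\cong A\otimes Y$ as a left module. For a simple module $L$ we get
\[
\Tor_1(L,N)\cong\Ker\bigl(L\otimes_AK\to L\otimes_AF(Y)\bigr)=0 .
\]
By induction on the length of $M$, it follows that $\Tor_1(M,N)=0$ for all $M,N\in\Mod$. The two long exact sequences now give (a).
\end{proof}

\subsection{Braided case}
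Now let $\C$ be braided and let $A$ be commutative and Artinian. Theorem~\ref{thm:A}(a) follows from Lemma~\ref{lem:artinian}, since local modules are closed under subquotients and direct sums. The next two theorems give parts (b) and (c).

\begin{theorem}\label{thm:tensor}
If $A$ is haploid and ind-exact, then $\Mod$ is a tensor category and $\Loc$ is a braided tensor category. Both are Frobenius if $\C$ is.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:exact}, $\Mod$ is rigid, and $\End_A(A)\cong\Hom_{\iC}(\unit,A)\cong\kk$. We recall why the unit $A$ is then simple (cf.\ \cite[\S4.3]{EGNO}). Let $I\subset A$ be a simple submodule. Dualizing gives an epimorphism $A\to I^*$, so $I\otimes_AI^*$ is a quotient of $I$. It is non-zero, because $\coev_I\ne0$, and hence isomorphic to $I$. The composite $A\to I\otimes_AI^*\cong I\subset A$ is a non-zero scalar, so $I=A$. Consequently, the dimension of $\Hom_A(M,N)\cong\Hom_A(A,N\otimes_AM^*)$ is at most the length of $N\otimes_AM^*$. Thus $\Mod$ is a tensor category.

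Next we show that duals of local modules are local. The half-braidings $c_{A,-}$ and $c_{-,A}^{-1}$ both make $A$ central commutative. They embed $\Mod$ as two full monoidal subcategories $\B_+$ and $\B_-$ of the category of bimodules, and $\Loc=\B_+\cap\B_-$ by the definition of locality. Ind-exactness does not refer to a half-braiding, so both $\B_+$ and $\B_-$ are rigid by Theorem~\ref{thm:exact}. Duals of a bimodule are unique up to isomorphism, so the intersection is rigid too.

The last claim follows from Lemmas~\ref{lem:artinian} and~\ref{lem:proj}.
\end{proof}

\begin{theorem}\label{thm:ribbon}
Let $A$ be haploid and ind-exact. If $\C$ is ribbon, $\theta_A=\id$, and there is a non-zero morphism $\lambda:A\to\unit$, then $\theta$ is a ribbon structure on $\Loc$.
\end{theorem}

\begin{proof}
For a local module $(M,\rho)$ we have $\theta_M\rho=\rho\,d_{M,A}(\theta_M\otimes\theta_A)=\rho(\theta_M\otimes\id)$, so $\theta_M$ is a module map. The first identity in \eqref{eq:ribbon} descends along $\pi$ from $M\otimes N$ to $M\otimes_AN$.

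For the second identity, we note that every pairing $b:Y\otimes X\to\unit$ in $\iC$ satisfies
\begin{equation}\label{eq:pairing}
b(\theta_Y\otimes\id)=b(\id\otimes\theta_X).
\end{equation}
Indeed, if $X,Y\in\C$, then $b=\ev_X(f\otimes\id)$ for some $f:Y\to X^*$, and \eqref{eq:pairing} follows from $f\theta_Y=\theta_{X^*}f=(\theta_X)^*f$ and \eqref{eq:dual}. The general case follows by taking directed unions.

Let $e:M^*\otimes_AM\to A$ be the evaluation of $M\in\Loc$. By \eqref{eq:dual}, we must show that the module map
\[
\delta=e\,(\theta_{M^*}\otimes_A\id-\id\otimes_A\theta_M):M^*\otimes_AM\to A
\]
is zero. Applying \eqref{eq:pairing} to $b=\lambda e\pi$ gives $\lambda\delta\pi=0$. Since $\lambda\neq0$ and $\pi$ is epic, $\delta$ is not epic. As $A$ is a simple module, $\delta=0$.
\end{proof}

\section{Modules over simple current algebras}\label{sec:simple-current}

We now prove Theorem~\ref{thm:C}. Throughout, $\kk$ has characteristic zero, $\C$ is braided, and $A=\bigoplus_{g\in\Gamma}E_g$ is the commutative simple current algebra of Lemma~\ref{lem:algebra}. Multiplication restricts to an isomorphism of right modules $E_g\otimes A\to A$, so
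\begin{equation}\label{eq:shift}
F(X\otimes E_g)\cong F(X)\qquad(X\in\C,\ g\in\Gamma).
\end{equation}

\subsection{Free modules}

\begin{proposition}\label{prop:free}
If $X\in\C$ is simple, then $F(X)$ is a finite direct sum of simple modules.
\end{proposition}

\begin{proof}
Let $S=\{s\in\Gamma\mid X\otimes E_s\cong X\}$. For $s\in S$ we have $\Hom(E_s,{}^*\!X\otimes X)\cong\Hom(X\otimes E_s,X)\ne0$. Since ${}^*\!X\otimes X$ has finite length, the group $S$ is finite. Adjunction and Schur's lemma give
\[
R:=\End_A(F(X))\cong\Hom_{\iC}(X,X\otimes A)=\bigoplus_{s\in S}R_s,
\qquad R_s=\Hom(X,X\otimes E_s)\cong\kk .
\]
The endomorphism corresponding to a non-zero $f\in R_s$ is $F(f)$ followed by \eqref{eq:shift}, so it is invertible. Also $R_sR_t\subset R_{st}$, because $\mu$ respects the grading of $A$. Thus $R$ is a twisted group algebra of $S$, and it is semisimple by Maschke's theorem.

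Let $N\subset F(X)$ be a submodule, and consider the right ideal $J_N=\{r\in R\mid\Img r\subset N\}$. As an object of $\iC$, the module $F(X)$ is the direct sum of the simple objects $X\otimes E_g$. Hence $N$ is a sum of subobjects $Y$, each isomorphic to some $X\otimes E_g$. Such a $Y$ lies in the image of the module map $F(Y)\to N$, and $F(Y)\cong F(X)$ by \eqref{eq:shift}. Therefore
\[
N=\sum_{r\in J_N}\Img r .
\]
In particular $J_N$ determines $N$, so $F(X)$ has length at most $\dim R$. Writing $J_N=eR$ with $e$ idempotent, we get $N=\Img e$. So every submodule is a direct summand.
\end{proof}

\begin{corollary}\label{cor:hypotheses}
Every simple module $L$ has a simple subobject $X\in\C$, and $L$ is a direct summand of $F(X)$ for any such $X$. The algebra $A$ is haploid, Artinian and ind-exact.
\end{corollary}

\begin{proof}
Every non-zero object of $\iC$ has a simple subobject. The map $F(X)\to L$ induced by $X\subset L$ is non-zero, hence epic, and it splits by Proposition~\ref{prop:free}.

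Clearly $A$ is haploid. Since $F$ is exact and sends simple objects to modules of finite length, $A$ is Artinian. The functor $L\otimes_A-$ is a direct summand of the exact functor $F(X)\otimes_A-\cong X\otimes-$. So $A$ is ind-exact by Theorem~\ref{thm:exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(a)--(c)}]
Parts (a) and (c) follow from Corollary~\ref{cor:hypotheses} and Theorem~\ref{thm:tensor}. For (b), apply Theorem~\ref{thm:ribbon} with $\lambda$ the projection of $A$ onto $E_1=\unit$.
\end{proof}

\subsection{Local modules and finiteness}

\begin{lemma}\label{lem:local}
A module $M$ is local if and only if it centralizes every $E_g$ in $\iC$. For $X\in\C$, the module $F(X)$ is local if and only if $X\in\C_\Gamma$.
\end{lemma}

\begin{proof}
Let $\rho_g:M\otimes E_g\to M$ be the restriction of the action. By associativity, $\rho_{g^{-1}}(\rho_g\otimes\id)$ is the isomorphism $M\otimes E_g\otimes E_{g^{-1}}\to M$ induced by $\mu$. Since $-\otimes E_{g^{-1}}$ is an equivalence, $\rho_g$ is monic. So the locality condition $\rho_g\,d_{M,E_g}=\rho_g$ is equivalent to $d_{M,E_g}=\id$.

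The module $A$ is local, so each $E_h$ lies in $\C_\Gamma$. Hence $F(X)=\bigoplus_hX\otimes E_h$ centralizes every $E_g$ exactly when $X$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(d)}]
By Corollary~\ref{cor:hypotheses}, a simple module $L$ is a summand of $F(X)$ for any simple subobject $X\subset L$. All simple subobjects of $L$ therefore lie in the $\Gamma$-orbit of $X$, and we obtain a map
\[
\Irr(\Mod)\to\Irr(\C)/\Gamma .
\]
By \eqref{eq:shift}, its fiber over the orbit of $X$ consists of the simple summands of $F(X)$. So each fiber is finite and non-empty. If $L$ is local, then $X\in\C_\Gamma$ by Lemma~\ref{lem:local}. Conversely, if $X\in\C_\Gamma$, then $F(X)$ is local, and so is $L$. Thus $\Irr(\Loc)$ is the preimage of $\Irr(\C_\Gamma)/\Gamma$. Both categories are Frobenius by part (c), so each is finite exactly when the corresponding orbit set is.
\end{proof}

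\subsection{Non-degeneracy}
A simple object in the M\"uger center of $\C_\Gamma$ centralizes, in particular, all simple objects of $\C_\Gamma$. Hence the next theorem implies Theorem~\ref{thm:C}(e).

\begin{theorem}\label{thm:nondeg}
Suppose that $\C$ is Frobenius and that every simple object in the M\"uger center of $\C_\Gamma$ is isomorphic to some $E_g$. Then $\D=\Loc$ is non-degenerate.
\end{theorem}

\begin{proof}
Let $L$ be a simple object of $\D'$ and let $X\subset L$ be a simple subobject in $\C$. By Lemma~\ref{lem:local}, we have $X\in\C_\Gamma$, and $F(Y)\in\D$ for every $Y\in\C_\Gamma$. The isomorphism \eqref{eq:free-tensor} is the composite
\[
L\otimes Y\longrightarrow L\otimes F(Y)\xrightarrow{\ \pi\ }L\otimes_AF(Y),
\]
where the first map comes from the unit of $A$. Both maps commute with the double braidings: the first by naturality, and the second by the definition of the braiding of $\D$. Since $L\in\D'$, it follows that $d_{L,Y}=\id$, and hence $d_{X,Y}=\id$. So $X$ lies in the M\"uger center of $\C_\Gamma$, and $X\cong E_g$ for some $g$. Then $L$ is a quotient of the simple module $F(E_g)\cong A$, whence $L\cong A$.

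Thus the unit is the only simple object of the tensor category $\D'$. By Theorem~\ref{thm:C}(c) and Lemma~\ref{lem:proj}, $\D'$ has enough projectives, so it is finite. Theorem~\ref{thm:ext} now shows that every object of $\D'$ is a direct sum of copies of the unit, that is, $\D'\simeq\vect$.
\end{proof}

\begin{remark}
The characteristic of $\kk$ entered only through Maschke's theorem and Theorem~\ref{thm:ext}. So the same proof gives Theorem~\ref{thm:C}(a)--(d) in characteristic $p$, as long as the stabilizer in $\Gamma$ of every simple object has order prime to $p$. This is also the generality reached in \cite[\S4]{SY26}.
\end{remark}

\begin{thebibliography}{CMSY24}

\bibitem[AR18]{AR}
J.~Auger and M.~Rupert, \emph{On infinite order simple current extensions of vertex operator algebras}, Contemp. Math. \textbf{711} (2018), 143--168.

\bibitem[BK21]{BK}
L.~Barbieri-Viale and B.~Kahn, \emph{A universal rigid abelian tensor category}, arXiv:2111.11217.

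\bibitem[CEO23]{CEO}
K.~Coulembier, P.~Etingof and V.~Ostrik, \emph{Incompressible tensor categories}, arXiv:2306.09745.

\bibitem[CMSY24]{CMSY}
T.~Creutzig, R.~McRae, K.~Shimizu and H.~Yadav, \emph{Commutative algebras in Grothendieck--Verdier categories, rigidity, and vertex operator algebras}, arXiv:2409.14618.

\bibitem[CR22]{CR}
T.~Creutzig and M.~Rupert, \emph{Uprolling unrolled quantum groups}, Commun. Contemp. Math. \textbf{24} (2022).

\bibitem[CS26]{CS}
K.~Coulembier and A.~Sherman, \emph{Absolutely flat algebras in tensor categories}, arXiv:2608.13137.

\bibitem[Dad80]{Dade}
E.~C. Dade, \emph{Group-graded rings and modules}, Math. Z. \textbf{174} (1980), 241--262.

\bibitem[EGNO15]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[EM54]{EM}
S.~Eilenberg and S.~Mac Lane, \emph{On the groups $H(\Pi,n)$, II}, Ann. of Math. \textbf{60} (1954), 49--139.

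\bibitem[EP24]{EP}
P.~Etingof and D.~Penneys, \emph{Rigidity of non-negligible objects of moderate growth in semisimple braided categories}, arXiv:2412.17681.

\bibitem[FRS04]{FRS}
J.~Fuchs, I.~Runkel and C.~Schweigert, \emph{TFT construction of RCFT correlators III: simple currents}, Nuclear Phys. B \textbf{694} (2004), 277--353.

\bibitem[HKL15]{HKL}
Y.-Z. Huang, A.~Kirillov, Jr. and J.~Lepowsky, \emph{Braided tensor categories and extensions of vertex operator algebras}, Comm. Math. Phys. \textbf{337} (2015), 1143--1159.

\bibitem[JS93]{JS}
A.~Joyal and R.~Street, \emph{Braided tensor categories}, Adv. Math. \textbf{102} (1993), 20--78.

\bibitem[KO02]{KO}
A.~Kirillov, Jr. and V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. \textbf{171} (2002), 183--227.

\bibitem[M\"ug00]{Mug}
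M.~M\"uger, \emph{Galois theory for braided tensor categories and the modular closure}, Adv. Math. \textbf{150} (2000), 151--201.

\bibitem[Neg18]{Neg}
C.~Negron, \emph{Log-modular quantum groups at even roots of unity and the quantum Frobenius I}, arXiv:1812.02277.

\bibitem[Par95]{Par}
B.~Pareigis, \emph{On braiding and dyslexia}, J. Algebra \textbf{171} (1995), 413--425.

\bibitem[Sch01]{Sch}
P.~Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure Appl. Algebra \textbf{158} (2001), 325--346.

\bibitem[ScY89]{ScY}
A.~N. Schellekens and S.~Yankielowicz, \emph{Extended chiral algebras and modular invariant partition functions}, Nuclear Phys. B \textbf{327} (1989), 673--703.

\bibitem[SY26]{SY26}
K.~Shimizu and H.~Yadav, \emph{Ribbon categories from ind-exact algebras: simple current case}, arXiv:2603.28215.

\end{thebibliography}

\end{document}
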